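\documentclass[11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{First class matter coupling in every Jordan frame of Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The Hamiltonian constraint $H_g$ of general relativity (GR) can be replaced by a function $f(H_g)$ without changing the vacuum theory, but minimal coupling to matter in this Jordan frame spoils the constraint algebra. Earlier work found only trivial smooth couplings with first class constraints (type I), and added a gauge condition to the others (type II). We go beyond both results. For scalar and Yang--Mills fields, we let the constraint depend also on the rest frame energy density. The type I condition then becomes an eikonal equation, which we solve in closed form. For every $f$ this gives a first class coupling that reduces to the Jordan frame minimal coupling at zero momentum density, and we prove that it is locally the only one. The construction holds on an open set of fields which contains the rolling scalar cosmologies. For a single scalar we prove that the minimal coupling needs neither a correction nor a gauge condition. Its anomaly vanishes on every solution with closed slices, and generically the theory is the first class coupling written in the unitary gauge, with three degrees of freedom. We discuss the stability of the resulting cosmologies.
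}

\maketitle

\section{Introduction}

In the Hamiltonian formulation of general relativity (GR), the freedom to choose the slicing of space-time appears as a first class constraint at each point \cite{Dirac}. The algebra of the constraints carries a great deal of information. It encodes the embedding of the slices \cite{Teitelboim}, and under suitable assumptions it determines the Einstein equations \cite{HKT}. It also restricts the matter that can be added, since the matter and gravitational contributions to the algebra have to match. One may therefore ask how much freedom in the matter coupling is left once the constraints are required to be consistent.

This question arose in a concrete form in minimally modified gravity. The square-root gravity of Ref.~\cite{LM} belongs to a family of theories whose Hamiltonian constraint is a function $f(H_g)$ of the constraint $H_g$ of GR \cite{CDL}. Lin and Lalak \cite{LL} showed that these theories are equivalent to GR in the vacuum, so that each $f$ defines a Jordan frame, related to the Einstein frame by a rescaling of the lapse. If matter is coupled minimally in the Jordan frame, the algebra does not close \cite{CDL}. The phase space was argued to be odd dimensional, and the theory inconsistent, already for one scalar field \cite{Lin,ALM}.

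Two remedies were examined in Ref.~\cite{LL}. In the type I coupling, the constraint is a function $F(H_g,H_m)$ of $H_g$ and of the matter Hamiltonian $H_m$, and it is required to be first class. This gives
\begin{equation}\label{old}
\left(\frac{\partial F}{\partial H_g}\right)^2\approx\left(\frac{\partial F}{\partial H_m}\right)^2 .
\end{equation}
The smooth solutions are $H_g=\pm H_m+\text{constant}$, and the only other example found was the non-differentiable choice $|H_m|$. In the type II coupling, one keeps the minimal coupling in the Jordan frame and imposes a gauge condition by hand, as in Ref.~\cite{ALM}. It thus appeared that a nonlinear $f$ has a physical effect only at the price of a preferred slicing put in from outside.

We show that this price need not be paid. First, we add one argument to the constraint, the Hamiltonian $H_r$ of matter in its own rest frame. For any number of scalar and Yang--Mills fields, eq.~(\ref{old}) is replaced by
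\begin{equation}\label{new}
\left(\frac{\partial F}{\partial H_g}\right)^2\approx\left(\frac{\partial F}{\partial H_m}\right)^2-\left(\frac{\partial F}{\partial H_r}\right)^2 .
\end{equation}
Its solution contains a free function, and this function is the $f$ of the Jordan frame. Every Jordan frame therefore has a first class matter coupling, which turns out to be unique even without the ansatz. Second, we complete the Dirac algorithm for one minimally coupled scalar field. The equation that was expected to determine the lapse has no solution unless the anomaly vanishes. It supplies the missing constraint, the phase space is even dimensional, and the theory coincides with the new type I coupling.

Special cases of the first result are known. For one scalar, an equivalent closure condition was written in Ref.~\cite{Lin}, where only its linear solution was used. For one Maxwell field, eq.~(\ref{new}) is the Lorentz invariance condition of self-dual nonlinear electrodynamics \cite{BLST}, whose solution by the Courant--Hilbert formula \cite{CH} is well developed \cite{GR,RT}, and we borrow that formula. Related deformations of several scalars are known in two dimensions \cite{root}. What we add is a pair of identities for the rest frame energy, which makes the formula apply to arbitrary Yang--Mills--Higgs matter, together with the uniqueness statement. The second result is analogous to the observation of Bellor\'in and Restuccia \cite{BR} that the consistency condition of the $\lambda R$ model enforces maximal slicing and reduces the model to GR.

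The plan is the following. We compute the constraint algebra and introduce the rest frame energy in section~\ref{algebra}. The two types of coupling are treated in section~\ref{coupling}, and their phenomenology in section~\ref{pheno}. Section~\ref{conclusion} contains the conclusions. Appendix~\ref{general} proves the uniqueness, and extends the construction to an arbitrary matter Hamiltonian.

\section{The constraint algebra with matter}\label{algebra}

We use the ADM variables $N$, $N^i$ and $h_{ij}$, and set $M_p=1$. The gravitational constraint is built from
\begin{equation}
H_g=R-\frac{4}{h}\left(\pi^{ij}\pi_{ij}-\frac12\pi^2\right),
\end{equation}
where $R$ is the spatial Ricci scalar. All functions are smooth unless stated otherwise.

\subsection{Hamiltonian analysis}

The matter consists of scalars $\phi$ and gauge fields. At each point we collect their momenta, divided by $\sqrt h$, into $p$, and the spatial field strengths $D_i\phi$ and $F_{ij}$ into $b$. Each component of $p$ is a $q$-form with $q=0$ or $1$, and the corresponding component of $b$ is a $(q+1)$-form. We write $z=(p,b)$ and use the standard inner product of forms, so that $|b|^2=D_i\phi D^i\phi+\frac12F_{ij}F^{ij}$. Positive kinetic matrices depending on $\phi$ can be absorbed in $z$.

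For a spatial vector $\xi$ we define the symmetric operator
\begin{equation}
B_\xi\,(p,b)=(\iota_\xi b,\ \xi\wedge p).
\end{equation}
It generates the Lorentz boost of a tensor with electric part $p$ and magnetic part $b$. The canonical energy and momentum densities are
\begin{equation}\label{rhoP}
\rho=\frac12|z|^2+V(\phi),\qquad P(\xi)\equiv P_i\xi^i=\ip{p}{\iota_\xi b}=\frac12\ip{z}{B_\xi z}.
\end{equation}
Apart from the Gauss constraints, the total Hamiltonian is
\begin{gather}
H_{\rm tot}=\int d^3x\left(N\Hc_0+N^i\Hc_i+\lambda_N\pi_N+\lambda^i\pi_i\right),\\
\Hc_0=\sqrt h\,F(H_g,\phi,z),\qquad \Hc_i=-2\sqrt h\,\nabla_j\!\left(\frac{\pi^j{}_i}{\sqrt h}\right)+\sqrt h\,P_i ,
\end{gather}
where $F$ is invariant under rotations and gauge transformations.

As in Ref.~\cite{LL}, we work on a branch of $F=0$ where $\partial F/\partial H_g\neq0$. The constraint can be solved there as $H_g=2E(\phi,z)$, and $F$ equals $E-H_g/2$ times a nonvanishing factor. The variation of this factor is multiplied by the constraint, so it can be absorbed in the lapse. From now on we use the Einstein frame constraint
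\begin{equation}\label{EF}
\Hc_0=\sqrt h\left[E(\phi,z)-\frac12H_g\right].
\end{equation}
The minimal coupling in the Jordan frame, $F=f(H_g)+\rho$, corresponds to
\begin{equation}\label{JF}
E=G(\rho),\qquad f\big(2G(\rho)\big)+\rho=0,\qquad G'=-\frac{1}{2f'}\neq0,
\end{equation}
and the Jordan frame lapse is $N_J=G'N$. GR is the case $G=\rho$.

By spatial covariance and gauge invariance, the only bracket that needs to be computed is that of $\Hc_0[\alpha]=\int d^3x\,\alpha\Hc_0$ with $\Hc_0[\beta]$. Terms without a derivative of $\alpha$ or $\beta$ cancel by antisymmetry. This removes the cross terms between $E$ and $H_g$, because $E$ contains no derivative of the metric and $H_g$ none of $\pi^{ij}$. Let $w=\alpha\nabla\beta-\beta\nabla\alpha$. The gravitational terms give the gravitational part of $\Hc_i[w^i]$, as in GR. The matter terms give
\begin{equation}
\int d^3x\sqrt h\,\Big[\ip{\alpha E_b}{D(\beta E_p)}-\ip{\beta E_b}{D(\alpha E_p)}\Big]=\int d^3x\sqrt h\,\ip{E_b}{w\wedge E_p},
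\end{equation}
where $D$ is the covariant exterior derivative and subscripts on $E$ denote partial derivatives. Hence
\begin{gather}
\{\Hc_0[\alpha],\Hc_0[\beta]\}=\Hc_i[w^i]+\int d^3x\sqrt h\,J_iw^i,\label{bracket}\\
J_i\xi^i=\frac12\ip{E_z}{B_\xi E_z}-\frac12\ip{z}{B_\xi z}.\label{J}
\end{gather}

We call $J$ the anomaly. It is algebraic in $h_{ij}$, $\phi$ and $z$. The constraints do not restrict these variables at a point, since they can be solved for $R$ and for the divergences of the momenta. The constraints are therefore first class if and only if $J$ vanishes identically.

This is the Dirac--Schwinger condition \cite{DS}. To see its meaning, suppose that the Lagrangian $L(v,b)=\ip{p}{v}-E$ exists, with $v=E_p$. Then $L_v=p$ and $L_b=-E_b$, and the variation of $L$ under a boost of $(v,b)$ is $-J_i\xi^i$. For the coupling (\ref{JF}) we have $E_z=G'z$, so that
\begin{equation}\label{JJ}
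J_i=\left(G'^2-1\right)P_i .
\end{equation}
Setting this to zero gives back eq.~(\ref{old}).

\subsection{The rest frame energy}

Let $t_{\mu\nu}(z)$ be the usual stress tensor of the fields without the potential, with $z$ treated as a Lorentz tensor. It has $t_{00}=\frac12|z|^2$ and $t_{0i}=P_i$. An observer with velocity $n=(\sqrt{1+|u|^2},u)$ measures
\begin{equation}\label{tnn}
t(n,n)=\frac12|z|^2+2\sqrt{1+|u|^2}\,P(u)+W(u,u),\qquad W(\xi,\eta)\equiv\ip{B_\xi z}{B_\eta z}.
\end{equation}
We define the rest frame energy density by
\begin{equation}\label{sigma}
\sigma=V+\inf_n t(n,n)=V+\inf_\xi\frac12\left|e^{B_\xi}z\right|^2 .
\end{equation}
It is a Lorentz invariant and gauge invariant algebraic function of $z$. Since $W\geq0$, we have $\sigma\leq\rho$, with equality exactly when $P=0$. We call $z$ \emph{regular} if, in a neighbourhood of $z$, the infimum is attained and $\sigma$ is smooth.

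Every $z$ with $t(k,k)>0$ for all null $k\neq0$ is regular. Indeed, this condition is open, and it makes $t(n,n)$ diverge at large $|u|$, so that the infimum is attained. In the frame of a minimizer $P=0$, and $W(\xi,\xi)=t(k,k)>0$ for $k=(1,\xi)$ with $|\xi|=1$. By eq.~(\ref{tnn}) the minimizer is unique and nondegenerate, and the implicit function theorem gives smoothness. Each field contributes a nonnegative amount to $t(k,k)$, so it is enough that one scalar has $p^2>|b|^2$, whatever the other fields do. Two further examples are
\begin{equation}\label{examples}
\sigma=V+\frac12\left|p^2-|b|^2\right|\quad\text{(one scalar)},\qquad \sigma=\sqrt{\rho^2-P_iP^i}\quad\text{(Maxwell field)},
\end{equation}
which are regular unless the field is null or zero.

The construction below rests on the following fact. \emph{At every regular point, and for every $\xi$,}
\begin{equation}\label{key}
\ip{\sigma_z}{B_\xi z}=0,\qquad \frac12\ip{\sigma_z}{B_\xi\sigma_z}=-P(\xi).
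\end{equation}

The first identity is the boost invariance of $\sigma$. For the second, let $\Lambda=e^{B_\eta}$ attain the infimum at $z$, and put $z_0=\Lambda z$. The function $V+\frac12|\Lambda z'|^2-\sigma(z')$ of $z'$ is nonnegative and vanishes at $z'=z$. Its gradient vanishes there, and $\Lambda$ is symmetric, so
\begin{equation}
\sigma_z=\Lambda^2z=\Lambda z_0,\qquad z=\Lambda^{-1}z_0 .
\end{equation}
Thus $\sigma_z$ and $z$ are obtained from the same field $z_0$ by opposite boosts. Because $z_0$ minimizes the energy, $t_{0i}(z_0)=0$, and the tensor $t_{\mu\nu}(z_0)$ is invariant under $x^i\to-x^i$. This inversion exchanges the two boosts and reverses the sign of $t_{0i}$. It follows that $t_{0i}(\Lambda z_0)=-t_{0i}(\Lambda^{-1}z_0)$. By eq.~(\ref{rhoP}), this is the second identity.

\section{Self-consistent matter couplings}\label{coupling}

There are two ways for the anomaly to be harmless. It may vanish identically, or it may vanish as a consequence of the equations of motion. We take them in turn.

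\subsection{Type I: first class couplings}\label{typeI}

We divide the matter into sectors $z=(z_1,\dots,z_m)$, each with its own gauge invariant $\rho_I$, $\sigma_I$ and $P_I$. The sectors may interact through potentials and gauge couplings. One may also put all the fields in one sector, in which case we drop the label. We take every $z_I$ to be regular, and consider $E=E(\phi,\rho_I,\sigma_I)$.

\emph{The constraints are all first class if and only if}
\begin{equation}\label{cc}
\left(\frac{\partial E}{\partial\rho_I}\right)^2-\left(\frac{\partial E}{\partial\sigma_I}\right)^2=1\qquad\text{\emph{for every} }I.
\end{equation}

To prove this, note that $B_\xi$ does not mix the sectors, and that
\begin{equation}
E_{z_I}=\frac{\partial E}{\partial\rho_I}\,z_I+\frac{\partial E}{\partial\sigma_I}\,\frac{\partial\sigma_I}{\partial z_I}.
\end{equation}
We insert this in eq.~(\ref{J}). The cross term vanishes by the first identity in eq.~(\ref{key}), and the second identity gives
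\begin{equation}\label{Jsum}
J=\sum_I\left[\left(\frac{\partial E}{\partial\rho_I}\right)^2-\left(\frac{\partial E}{\partial\sigma_I}\right)^2-1\right]P_I .
\end{equation}
So eq.~(\ref{cc}) is sufficient. Reversing the momenta of one sector reverses its $P_I$ and leaves all the $\rho$'s and $\sigma$'s unchanged. If $J$ vanishes identically, each term of the sum must therefore vanish separately. This gives eq.~(\ref{cc}) where $P_I\neq0$, and elsewhere by continuity. With $H_m=2\rho$ and $H_r=2\sigma$, implicit differentiation of $F=0$ turns eq.~(\ref{cc}) into eq.~(\ref{new}).

We now solve the condition. In the variables $\rho_{I\pm}=(\rho_I\pm\sigma_I)/2$ it reads
\begin{equation}\label{CHeq}
\frac{\partial E}{\partial\rho_{I+}}\,\frac{\partial E}{\partial\rho_{I-}}=1,
\end{equation}
and $\rho_{I-}=0$ is the surface of zero momentum density, on which $\rho_{I+}=\rho_I$. Let $G(\phi,\rho_1,\dots,\rho_m)$ be any gauge invariant function with $G_I\equiv\partial G/\partial\rho_I\neq0$. \emph{A first class coupling that equals $G$ when all $P_I$ vanish is given by}
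\begin{equation}\label{sol}
E=G(\phi,\tau)+2\sum_I\frac{\rho_{I-}}{G_I(\phi,\tau)},\qquad \tau_I+\frac{\rho_{I-}}{G_I(\phi,\tau)^2}=\rho_{I+}.
\end{equation}

At $\rho_{I-}=0$ the second equation gives $\tau_I=\rho_I$, and its Jacobian in $\tau$ is the identity. It therefore determines $\tau$ smoothly nearby. With $s_I=G_I(\phi,\tau)$, we can rewrite the first equation as
\begin{equation}
E=\sum_I\left(s_I\rho_{I+}+\frac{\rho_{I-}}{s_I}-s_I\tau_I\right)+G(\phi,\tau).
\end{equation}
In the differential of this expression, the coefficient of $d\tau_I$ is $G_I-s_I=0$, and that of $ds_I$ is $\rho_{I+}-\rho_{I-}/s_I^2-\tau_I=0$. Hence $\partial E/\partial\rho_{I\pm}=s_I^{\pm1}$, and eq.~(\ref{CHeq}) holds.

Take now one sector, and $G$ from eq.~(\ref{JF}). Then eq.~(\ref{sol}) is a first class coupling for an arbitrary Jordan frame $f$. Where $W>0$, minimizing eq.~(\ref{tnn}) gives $\rho_-=\frac12P\cdot W^{-1}P+O(P^3)$, so that
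\begin{equation}\label{expand}
E=G(\rho)+\frac12\left(\frac1{G'}-G'\right)P\cdot W^{-1}P+O(P^3).
\end{equation}
The correction to the minimal coupling is quadratic in the momentum density. It is absent from the homogeneous background and from any other configuration without energy flux.

The ansatz has cost nothing here. \emph{Near the points with $P=0$ and $W>0$, eq.~(\ref{sol}) is the only first class coupling $E(\phi,z)$ that equals $G(\rho)$ on the surface $P=0$.} This is proved in appendix~\ref{general}.

The solution often extends to arbitrarily large momentum densities. Suppose that $G'(0)=1$ and $G'>0$ on $[0,\infty)$, and that $1/G'^2$ is either nondecreasing or convex there. For $\sigma>0$, the function $\tau+\rho_-/G'(\tau)^2$ starts at $\rho_-<\rho_+$, tends to infinity, and is either strictly increasing or convex. It takes the value $\rho_+$ at exactly one $\tau>0$, with positive slope. So $E$ is smooth on all regular fields with $\sigma>0$.

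A polynomial example is obtained for $f=-H_g/2-\ell H_g^2/8$, with a constant $\ell$. The first class constraint is
\begin{equation}\label{poly}
\Hc_0=\sqrt h\left[-\frac12H_g-\frac{\ell}{8}H_g^2+\rho+\frac{\ell}{2}\left(\rho^2-\sigma^2\right)\right].
\end{equation}
On the constraint surface $(1+\ell H_g/2)^2=(1+\ell\rho)^2-\ell^2\sigma^2$, and this is precisely eq.~(\ref{new}). For a Maxwell field, eq.~(\ref{examples}) gives $\rho^2-\sigma^2=P_iP^i$, and we recover Born--Infeld electrodynamics coupled to Einstein gravity. The same constraint is first class for any Yang--Mills--Higgs matter.

\subsection{Type II: minimal coupling without a gauge condition}\label{typeII}

We next leave the anomaly uncancelled. Consider one real valued neutral scalar with an arbitrary Hamiltonian $E(\phi,p,Y)$, where $Y=|\nabla\phi|^2$. Then
\begin{equation}\label{A}
J_i=A\,\nabla_i\phi,\qquad A=2E_pE_Y-p .
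\end{equation}
For the minimal coupling in the Jordan frame, $A=(G'^2-1)p$. One may add to $E$ a first class Hamiltonian for other fields, which may depend on $\phi$ but not on $p$ or $Y$. It does not contribute to $J$, and we omit it for brevity.

By eq.~(\ref{bracket}), the Hamiltonian constraint is preserved in time only if $\int d^3x\sqrt h\,J^i(\alpha\nabla_iN-N\nabla_i\alpha)=0$ for every $\alpha$. Integrating by parts and multiplying by $N$, we obtain
\begin{equation}\label{ter}
\nabla_i\left(N^2A\,\nabla^i\phi\right)=0 .
\end{equation}
An equation of this form appears in Ref.~\cite{ALM}, where it is noted that homogeneous configurations satisfy it. The odd dimension of the phase space follows if one reads it as an equation for $N$, as in nonprojectable Ho\v{r}ava gravity \cite{HKL}. However, it can be solved completely, and it does not determine $N$.

\emph{On a closed slice with nowhere vanishing lapse, eq.~(\ref{ter}) is equivalent to $J_i=0$.}

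No assumption on the sign of $A$ is needed. Put $\chi=N^2A$. The function $|\chi|$ is Lipschitz, and $\nabla|\chi|={\rm sgn}(\chi)\nabla\chi$ almost everywhere, with ${\rm sgn}(0)=0$. Therefore, almost everywhere,
\begin{equation}
\nabla_i\left(|\chi|\nabla^i\phi\right)={\rm sgn}(\chi)\,\nabla_i\left(\chi\nabla^i\phi\right)=0 .
\end{equation}
We multiply by $\phi$ and integrate by parts, which is allowed for Lipschitz functions. The result is
\begin{equation}
\int d^3x\sqrt h\,N^2|A|\,|\nabla\phi|^2=0,
\end{equation}
so $A\nabla\phi=0$. The converse is obvious. The same proof applies to an asymptotically Euclidean slice with $\chi$ bounded, $\phi-\phi_\infty=O(r^{-1})$ and $\nabla\phi=O(r^{-2})$. There one multiplies by $\phi-\phi_\infty$, and the surface term tends to zero.

For the Jordan frame coupling, every such solution thus obeys $(G'^2-1)\,p\,\nabla\phi=0$ pointwise. In the rest of this subsection we take closed connected slices, and work on the open set where
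\begin{equation}\label{generic}
A\neq0,\qquad pE_p\neq0 .
\end{equation}
In the Jordan frame coupling this only says that $p\neq0$ and $G'^2\neq1$. The tertiary constraint is then $\phi=\phi(t)$, while $h_{ij}$, $\pi^{ij}$ and $p$ may be inhomogeneous. Its preservation gives
\begin{equation}\label{lapse}
NE_p=\dot\phi(t),
\end{equation}
which fixes the lapse up to a reparametrization of time. Preserving eq.~(\ref{lapse}) determines $\lambda_N$, and the algorithm stops.

We can now count the degrees of freedom, leaving aside the spatially constant modes. Order the scalar constraints as $\pi_N$, $\phi-\phi(t)$, $\Hc_0$ and $NE_p-\dot\phi(t)$. The first commutes with the first three, and the second commutes with itself. Their Dirac matrix is thus anti-triangular, with anti-diagonal entries proportional to $E_p\,\delta^3(x-y)$, and all four are second class. The constraints $\pi_i$ and $\Hc_i+\pi_N\partial_iN$ are first class. At each point there remain
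\begin{equation}
22-2\times6-4=6
\end{equation}
phase space dimensions, which describe two gravitons and one scalar.

The dynamics can be identified as well. Let $e(\phi,p)=E(\phi,p,0)$. \emph{On the set (\ref{generic}), the solutions are exactly the solutions of the generally covariant action}
\begin{equation}\label{kess}
S=\int d^4x\sqrt{-g}\left[\frac12\mathcal R\pm p\sqrt{-g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi}-e(\phi,p)\right],
\end{equation}
\emph{sliced by the level sets of $\phi$.} Here $\mathcal R$ is the space-time Ricci scalar, $p$ is an auxiliary field, and the sign is that of $e_p$.

Indeed, at $\nabla\phi=0$ the term $E_Y\,\delta Y$ drops out of every first variation of $E$. With $n^\mu$ the unit normal to the slices, Hamilton's equations and the constraints become
\begin{equation}\label{eom}
n^\mu\partial_\mu\phi=e_p,\qquad \nabla_\mu(p\,n^\mu)=-e_\phi,\qquad \mathcal G_{\mu\nu}=pe_p\,n_\mu n_\nu+(pe_p-e)\,g_{\mu\nu},
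\end{equation}
where $\mathcal G_{\mu\nu}$ is the Einstein tensor. The pressure $pe_p-e$ comes from varying $\sqrt h\,e$ at fixed $\sqrt h\,p$. These are also the equations obtained by varying eq.~(\ref{kess}) with respect to $p$, $\phi$ and $g_{\mu\nu}$, with $n_\mu$ the unit normal to the level sets of $\phi$. This proves the equivalence in both directions.

The same argument shows that two couplings with the same $e$ have the same solutions with $\nabla\phi=0$. For $E=G(\rho)$, one such coupling is eq.~(\ref{sol}). \emph{The minimal coupling of a scalar in the Jordan frame is therefore the first class coupling (\ref{sol}) in the unitary gauge.}

If $e_{pp}\neq0$, eliminating $p$ gives a k-essence field \cite{GM} with sound speed
\begin{equation}\label{cs}
c_s^2=\frac{p\,e_{pp}}{e_p}.
\end{equation}
The gradient term of the original Hamiltonian has no influence on it. For $c_s^2>0$, the equations in harmonic coordinates form a quasilinear wave system with diagonal principal part. A slice of constant $\phi$ is spacelike both for $g_{\mu\nu}$ and for the acoustic metric. The standard local existence theory \cite{HKM,CB} then provides a geometrically unique development of all smooth data that satisfy the constraints and eq.~(\ref{generic}). For a short time the level sets of $\phi$ foliate this development. The minimal coupling thus has a solution for every such set of data.

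Finally, suppose that the term $\sqrt h\,\lambda\nabla^2\phi$ is added to the Hamiltonian, which is the gauge condition used for cosmology in Ref.~\cite{LL}. It imposes $\nabla\phi=0$, and its only other effect is a force $-\nabla^2\lambda$ in the equation for $p$. The preservation of $\Hc_0$ then requires $E_p\nabla^2\lambda=0$, so that the force vanishes. This gauge condition is redundant.

\section{Phenomenology}\label{pheno}

We now put all the fields in one sector, with the coupling (\ref{sol}) and $G=G(\rho)$. By section~\ref{typeII}, the results for one scalar apply equally to the minimal coupling in the Jordan frame, wherever eq.~(\ref{generic}) holds.

\subsection{Stability}

Consider a point with $P=0$ and $W>0$. Let $\Pi$ be the orthogonal projector onto the three dimensional space spanned by the vectors $B_\xi z$. Since $\delta P(\xi)=\ip{B_\xi z}{\delta z}$, we have $\delta P\cdot W^{-1}\delta P=|\Pi\,\delta z|^2$, and eq.~(\ref{expand}) gives the Hessian
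\begin{equation}\label{hess}
E_{zz}=G'\,\mathbf 1+G''\,z\otimes z+\left(\frac1{G'}-G'\right)\Pi .
\end{equation}
The condition $P=0$ means that $\Pi z=0$. The eigenvalues are therefore $G'+|z|^2G''$ along $z$, $1/G'$ on the range of $\Pi$, and $G'$ on the remaining directions. The Hessian is positive definite if and only if
\begin{equation}\label{stable}
G'>0,\qquad G'+|z|^2G''>0 .
\end{equation}
In a local inertial frame, the principal part of the matter equations is $\dot z=B^iE_{zz}\partial_iz$, where $B_\xi=\xi_iB^i$. Multiplication by $E_{zz}$ makes all the coefficient matrices symmetric. The matter equations are thus symmetric hyperbolic near every such point that satisfies eq.~(\ref{stable}).

\subsection{FLRW cosmology}

For homogeneous scalars with $p\neq0$ in a flat universe, $P=0$ and $W=|p|^2\mathbf 1$. In Einstein frame time,
\begin{equation}\label{fried}
3H^2=G(\rho),\qquad \dot H=-\frac12G'|p|^2 .
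\end{equation}
Any Friedmann equation with $G'\neq0$ can therefore be realized with first class constraints and with no additional degree of freedom.

By eq.~(\ref{hess}), the scalar perturbation along $p$ has the quadratic Hamiltonian $\frac12(G'+|p|^2G'')\delta p^2+|\nabla\delta\phi|^2/(2G')$ at short wavelengths. Every other matter mode has $\frac12G'|\delta z|^2$. The squared propagation speeds of the adiabatic mode, of the other matter modes and of the gravitons are
\begin{equation}\label{speeds}
c_s^2=1+|p|^2\,\frac{G''}{G'},\qquad c_\perp^2=G'^2,\qquad c_T^2=1 .
\end{equation}
The ratio $c_s/c_T$ is unchanged by a redefinition of the lapse. For $G''\neq0$, the new couplings are thus physically different from the minimal coupling of the same canonical fields to GR.

For square-root gravity, $f=M^4-M^4\sqrt{1+H_g/M^4}$, and $G=\rho+\rho^2/(2M^4)$. Here $1/G'^2$ is convex, so the first class coupling exists on all regular fields with $\sigma>0$. The Jordan frame Hubble rate $H_J=H/G'$ obeys
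\begin{equation}
3H_J^2=\frac{M^4}{2}\left[1-\left(1+\frac{\rho}{M^4}\right)^{-2}\right].
\end{equation}
This is the cosmology with bounded $H_J$ found in Ref.~\cite{LM}, which was later set aside because the minimal coupling was believed to be inconsistent \cite{Lin}. It belongs to a consistent theory, and eq.~(\ref{stable}) holds at all positive densities. The Einstein frame Hubble rate is not bounded, however, and the matter modes are faster than the gravitons.

The type II example of Ref.~\cite{LL} has $G=M^2\sqrt{2\rho}$. For $p^2>|\nabla\phi|^2$, its first class form is
\begin{equation}
E=\sqrt{\left(p^2+2V\right)\left(M^4+|\nabla\phi|^2\right)} .
\end{equation}
When $V>0$, this is the Hamiltonian of the tachyon Lagrangian $-\sqrt{2V(M^4+\partial_\mu\phi\partial^\mu\phi)}$. The sound speed is $c_s^2=2V/(p^2+2V)$, for either overall sign of $G$. The branch $V<0$, proposed there to violate the null energy condition, consequently has a gradient instability. More generally, $\dot H>0$ requires $G'<0$ by eq.~(\ref{fried}). The adiabatic mode then has negative gradient energy, so it is either a ghost or unstable. This agrees with the known behaviour of covariant scalar theories \cite{DGNR}.

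\section{Conclusion and discussion}\label{conclusion}

We have shown that every Jordan frame $f(H_g)$ of Einstein gravity has a first class coupling to scalar and Yang--Mills fields. The rigidity of the type I condition in Ref.~\cite{LL} came from letting the constraint depend on matter only through its energy density. Once the rest frame energy is included, the condition is eq.~(\ref{cc}), and its solution (\ref{sol}) contains an arbitrary function of the energy densities of the sectors. For a single sector, the Jordan frame determines the coupling uniquely near the surface of zero momentum density.

For one scalar field, the unmodified minimal coupling is already consistent. The anomaly is parallel to a gradient, and a divergence free vector field of this kind must vanish on a closed slice. The dynamics then selects the unitary gauge, and the type II coupling becomes the type I coupling in that gauge. In both cases the theory is Einstein gravity with nonlinear, generally covariant matter. The choice of $f$ has physical effects, but it requires no violation of Lorentz invariance.

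These results have limits. The function $\sigma$ is in general not smooth at null or vanishing field strengths, so our statements are restricted to regular fields. The argument of section~\ref{typeII} applies to one anomalous scalar. With several, the anomaly can circulate around the slice with zero divergence, and we make no claim about the uncorrected minimal coupling in that case. We have also not considered fermions, or gauge conditions other than $\nabla^2\phi=0$.

\appendix

\section{Existence and uniqueness for a general matter Hamiltonian}\label{general}

The scalars $\phi$ are parameters in this appendix. Let $Z$ be an open part of the surface $P=0$ on which $W>0$, invariant under rotations and gauge transformations. The gradient of $P(\xi)$ is $B_\xi z$, so $Z$ is smooth of codimension three, and its normal vectors are the $B_\xi z$. Let $E_0$ be any rotation and gauge invariant function on $Z$. We extend it arbitrarily off $Z$, call its gradient $y_0$, and define
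\begin{equation}
\mathcal M(\xi,\eta)=\ip{B_\xi y_0}{B_\eta z}\qquad\text{on }Z .
\end{equation}

\emph{If $\mathcal M$ is nondegenerate, then near $Z$ there is exactly one function $E$ with $J=0$ and $E|_Z=E_0$. It is rotation and gauge invariant.}

For $E_0=G(\rho)$ we have $\mathcal M=G'W$, which gives the uniqueness stated in section~\ref{typeI}. The statement also covers nonlinear and Lorentz violating Hamiltonians $E_0$. We first determine the gradient of $E$ on $Z$, and then use the classical method of characteristics.

From $\iota_\eta(\xi\wedge\,\cdot\,)+\xi\wedge\iota_\eta=\xi\cdot\eta$ one finds
\begin{equation}\label{DKP}
B_\eta B_\xi B_\eta=(\xi\cdot\eta)B_\eta .
\end{equation}
Polarizing in $\eta$ expresses $B_\eta B_\xi B_\zeta+B_\zeta B_\xi B_\eta$ as a combination of $B_\eta$ and $B_\zeta$. Since the $B$'s are symmetric and $P=0$ on $Z$, it follows that
\begin{equation}\label{triple}
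\ip{z}{B_\eta B_\xi B_\zeta z}=0\qquad\text{on }Z .
\end{equation}
On $Z$, the gradient of any extension of $E_0$ has the form $y=y_0+B_\zeta z$ for some vector $\zeta$. By eq.~(\ref{triple}), $\mathcal M$ is unchanged if $y_0$ is replaced by $y$, and the equation $J=0$ becomes linear in $\zeta$,
\begin{equation}
\frac12\ip{y_0}{B_\xi y_0}+\mathcal M(\xi,\zeta)=0\qquad\text{for all }\xi .
\end{equation}
It has exactly one solution. This determines a smooth function $y(z)$ on $Z$, which is covariant under rotations.

Now consider the space of pairs $(z,y)$, with the symplectic form $dy\wedge dz$ and the functions
\begin{equation}
\mu_\xi=\frac12\ip{y}{B_\xi y}-\frac12\ip{z}{B_\xi z},\qquad m_\Omega=\ip{y}{\Omega z},
\end{equation}
where $\Omega$ is a rotation generator. The flow of $\mu_\xi$ is $\dot z=B_\xi y$, $\dot y=B_\xi z$, which boosts $z+y$ and $z-y$ in opposite directions. The six functions $\mu$ and $m$ therefore generate a symplectic action of the Lorentz group. They close under the Poisson bracket, so their common zero set is invariant.

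Let $\mathcal S=\{(z,y(z)):z\in Z\}$. It is rotation invariant. It is isotropic, because $\ip{y}{dz}=dE_0$ on it. The $\mu_\xi$ vanish on it by construction, and the $m_\Omega$ vanish because $E_0$ is rotation invariant. Let $\mathcal L$ be the set obtained from $\mathcal S$ by small boosts. On $Z$, the derivative of $P(\eta)$ along the flow of $\mu_\xi$ is $\mathcal M(\xi,\eta)$. The three flows are thus transverse to $Z$, and $\mathcal L$ is the graph of a function $y(z)$ over a tubular neighbourhood of $Z$. All the $\mu_\xi$ vanish on $\mathcal L$.

The graph $\mathcal L$ is Lagrangian. Every Lorentz transformation near the identity is a boost times a rotation, so $\mathcal L$ is locally invariant under the group, and it suffices to check the claim at points of $\mathcal S$. There the tangent space is spanned by that of $\mathcal S$ and by the flow vectors of the $\mu_\xi$. The symplectic product of such a flow vector with any tangent vector of $\mathcal L$ is a derivative of $\mu_\xi$ along $\mathcal L$, which is zero. Together with the isotropy of $\mathcal S$, this proves the claim.

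Hence $\ip{y}{dz}$ is closed on the tubular neighbourhood. Its restriction to $Z$ is $dE_0$, so it equals $dE$ for a unique function $E$ with $E|_Z=E_0$. By eq.~(\ref{J}), the equation $\mu_\xi=0$ is $J=0$. This proves existence.

For uniqueness, let $E$ be any solution. The graph of $E_z$ contains $\mathcal S$ by the first step. It is a Lagrangian submanifold on which the $\mu_\xi$ vanish, so their flows are tangent to it. It therefore coincides with $\mathcal L$ near $Z$. This fixes $E_z$, and the value on $Z$ fixes $E$. Rotation and gauge invariance follow from the uniqueness.

\end{document}
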